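# SPECTRAL ESTIMATION OF INDEPENDENT COMPONENTS WITHOUT MOMENT ASSUMPTIONS

Claude

*Autonomous unpublished manuscript*

We study independent component analysis with arbitrarily heavy-tailed sources and Gaussian noise of unknown covariance. Even without noise, the known polynomial-time algorithms require either a finite moment of order greater than one or an orthogonal mixing matrix. We show that neither is needed. Our procedure integrates the logarithm of the empirical characteristic function against weights that annihilate its Gaussian part, and does so on all dyadic scales. It applies to every non-Gaussian source distribution and attains the parametric rate. Its cost does not depend on the mixing matrix and is polynomial in the dimension and in the logarithm of a high quantile of the sources.

**1. Introduction.** Independent component analysis (ICA) is a basic model in signal processing, statistics and learning theory. One observes independent copies of a vector

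$$X=A_1S+\mathcal E\in\mathbb R^d. \tag{1.1}$$

Here $S$ has $p\le d$ independent non-Gaussian coordinates, and $A_1$ is an unknown matrix of rank $p$. The vector $\mathcal E$ is Gaussian and independent of $S$, with an unknown and possibly singular covariance. Gaussian sources, if there are any, are counted as part of $\mathcal E$. The columns of $A_1$ are identifiable up to order and scale, and this requires no moments [see Kagan, Linnik and Rao (1973), Comon (1994) and Eriksson and Koivunen (2004)]. Heavy tails arise naturally. For instance, (1.1) describes the increments of a Lévy process driven by independent stable factors and a correlated Brownian motion.

Efficient recovery is known only under much stronger conditions. The polynomial-time algorithm of Frieze, Jerrum and Kannan (1996) uses fourth moments. So do those of Arora et al. (2012) and Belkin, Rademacher and Voss (2013), which allow unknown Gaussian noise. Yeredor (2000) proposed diagonalizing derivatives of the log-characteristic function. Goyal, Vempala and Xiao (2014) made this approach quantitative for sources with finite moments and a nonzero cumulant of some order above two. The more recent results of Auddy and Yuan (2023) and Kumar et al. (2024) also need at least a finite variance.

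For heavy tails, Chen and Bickel (2005) proved consistency of an estimate based on characteristic functions, without a bound on its computational cost. The strongest algorithmic results known to us are those of Anderson et al. (2015, 2017), for the noiseless model. They obtain polynomial time if the sources have a moment of some fixed order greater than one, and they dispense with moments if the columns of $A_1$ are orthogonal. This leaves open whether ICA can be solved in polynomial time under the identifiability conditions alone. A general mixture of Cauchy sources already falls outside these results.

In this paper we answer the question affirmatively. Every non-Gaussian law has a finite order $k$ and a margin $\delta>0$, defined in Section 2.2. We recover $A_1$ to accuracy $\varepsilon$ from

$$(d/\delta)^{O(k)}(\log R)^{O(1)}\varepsilon^{-2}$$

observations, in time polynomial in this number. Here $R$ is a high quantile of the sources, so that $\log R$ measures the number of digits in the data. Stable laws of every index in $(0,2)$ have $k=1$. The exponents we obtain are large, and we make no claim of practical efficiency.

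The method comes from Belomestny (2010), who estimates the fractional order of a Lévy process. He truncates the empirical characteristic function, takes logarithms and integrates against a dilated weight chosen to annihilate the nuisance term. He removes an unknown diffusion part by comparing the frequencies $u$ and $\xi u$. None of these operations needs a moment, which is why they suit our problem. We combine them with Jennrich's simultaneous diagonalization [see Leurgans, Ross and Abel (1993)], as Goyal, Vempala and Xiao (2014) do for derivatives. That sample whitening remains useful under heavy tails was noticed by Chen and Bickel (2005) and Anderson et al. (2017). Our last step doubles frequencies repeatedly, in the spirit of phase estimation [Kitaev (1995)].

The paper is organized as follows. Section 2 introduces the model class and shows that it excludes no non-Gaussian law. Section 3 describes the procedure, states the main theorem and discusses its sharpness. The proofs are in the Appendix.

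**2. Independent component models.** We begin with the spectral quantities that take the place of moments.

2.1. *Spectral properties.* For a random vector $U$ with characteristic function $\phi_U$, let $\widetilde U$ be the difference of two independent copies, and put

$$L_U=-\log|\phi_U|^2,\qquad D_U(u)=1-|\phi_U(u)|^2=\tfrac12\mathrm E|e^{\mathrm i\langle u,\widetilde U\rangle}-1|^2 .$$

By Minkowski's inequality,

$$\sqrt{D_U(u+u')}\le\sqrt{D_U(u)}+\sqrt{D_U(u')}. \tag{2.1}$$

For real $U$ define

$$q_U(r)=\mathrm E\min(1,r^2\widetilde U^2),\qquad L_U^*(r)=\max_{|t|\le r}L_U(t),\qquad \Delta_U(r)=\min_{c\in\mathbb R}\max_{|t|\le r}|L_U(t)-ct^2|.$$

The function $q_U$ is continuous and nondecreasing. It satisfies $q_U(ar)\le a^2q_U(r)$ for $a\ge1$, and $D_U(t)\le2q_U(|t|)$. If $L_U^*(1)\le1/8$, then $D_U\le L_U\le2D_U$ on $[-1,1]$. Since $1-x^{-1}\sin x\ge\min(1,x^2)/7$, we then have

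$$\tfrac17q_U(r)\le\int_0^1L_U(rt)\,dt\le L_U^*(r)\le4q_U(r),\qquad 0<r\le1. \tag{2.2}$$

The defect $\Delta_U$ does not change when independent Gaussian noise is added to $U$, and

$$\tfrac15|4L_U(r/2)-L_U(r)|\le\Delta_U(r)\le L_U^*(r). \tag{2.3}$$

The left-hand side is the combination that Belomestny (2010) uses to remove a diffusion part.

2.2. *Order of non-Gaussianity.* Let $k\ge1$ be an integer and $0<\delta\le1/8$. We write $U\in\mathcal A(k,\delta)$ if

$$L_U^*(1)\le\tfrac18,\qquad \Delta_U(1)\ge\delta,\qquad \Delta_U(r)\ge\delta\,L_U^*(r)^k\quad\text{for }0<r\le1 .$$

The first condition can always be met by rescaling $U$. The other two then hold for suitable $k$ and $\delta$. Throughout, constants count as Gaussian.

PROPOSITION 2.1. *Let $U$ be non-Gaussian with $L_U^*(1)\le1/8$. Then $\Delta_U(1)>0$, and $U\in\mathcal A(k,\delta)$ whenever*

$$k!\ge16/\Delta_U(1),\qquad \delta=\tfrac18(7k)^{-2k}\Delta_U(1).$$

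REMARK 2.1. Usually $k$ is much smaller. By (2.3), non-Gaussian stable laws have order $k=1$. A law with a finite nonzero fourth cumulant has order $k=2$.

2.3. *Observations.* Assume that $d\ge2$, $p\ge1$ and that $X$ is not concentrated on a hyperplane. Then (1.1) can be written as

$$X=AZ,\qquad Z=(S_1+G_1,\dots,S_p+G_p,Z_{p+1},\dots,Z_d). \tag{2.4}$$

Here $A$ is invertible and its first $p$ columns form $A_1$. The vector $G$ is Gaussian with some covariance $\Gamma$, the variables $Z_{p+1},\dots,Z_d$ are normal with variance $1/8$, and $S,G,Z_{p+1},\dots,Z_d$ are independent.

To see this, choose the last $d-p$ rows of $A^{-1}$ to annihilate $A_1$ and to standardize the noise. Take a left inverse of $A_1$ for the first $p$ rows, and subtract combinations of the last rows until the two blocks of noise are uncorrelated.

We assume that $Z_1,\dots,Z_p\in\mathcal A(k,\delta)$. By Proposition 2.1, this holds for some $k$ and $\delta$ once the sources are rescaled. Put $\kappa=\lceil1000d/\delta\rceil$, so that $\kappa\ge8000d$. Let $R\ge2$ be any number with

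$$\mathrm P(|\widetilde Z_j|>R)\le\kappa^{-25k},\qquad j\le p. \tag{2.5}$$

Such an $R$ always exists. The procedure receives $k,\delta,R$ and an accuracy $\varepsilon\in(0,1/2]$. It does not need to know $p$.

We count arithmetic operations, elementary functions, random draws and $d\times d$ eigendecompositions as operations on real numbers.

**3. Estimation of the mixing matrix.** Let $N=\lceil\log_2(R\kappa^{13k})\rceil$, and let $H$ be the least power of two with $H\ge N\kappa^{25k}$. For a large absolute constant $C_0$ set

$$\gamma=\varepsilon H^{-C_0},\qquad \nu=\gamma H^{-C_0},\qquad n_0=\lceil H^{C_0}\nu^{-2}\rceil .$$

We write $x\preceq y$ if $x\le H^Cy$ for an absolute constant $C$ that does not depend on $C_0$. The symbol $\mathcal O(y)$ denotes a term whose norm is $\preceq y$.

3.1. *Main idea.* By independence, $L_X$ is a quadratic form plus a sum of functions of one variable, one for each source. Its third derivative would be a combination of the third tensor powers of the columns of $A_1$. Without moments this derivative need not exist, so we move it onto a weight function.

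Three difficulties remain. The region where $\phi_X$ can be estimated is unknown and may be extremely elongated (Section 3.2). A source may be undetectable on any one given scale (Section 3.3). Finally, an error that is small compared with the extreme values of a source may be huge compared with its typical values (Section 3.5).

3.2. *Whitening.* Form $\kappa^4$ independent copies $\widetilde X_i$ of $\widetilde X$. Choose $W$ with $W(\sum_i\widetilde X_i\widetilde X_i^\top)W^\top=I$, and replace all further observations by $Y=WX$.

LEMMA 3.1. *With probability at least $0.999$, $W$ exists and $WA=B\operatorname{diag}(r_1,\dots,r_d)$, where $r_j>0$ and $B=(b_1,\dots,b_d)$ satisfy*

$$1\le|b_j|\le\sqrt\kappa,\qquad\|B^{-1}\|\le\sqrt d,\qquad\kappa^{-5}\le q_{Z_j}(r_j)\le\kappa^{-3}. \tag{3.1}$$

*On this event $2\sqrt\kappa\,r_j\le1$ for all $j$. Also $r_j\ge\kappa^{-3}/R$ for $j\le p$ and $r_j\ge\kappa^{-3}$ for $j>p$. Finally,*

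$$\sqrt{D_{Z_j}(r_jt)}\le10^{-3}/d,\qquad|t|\le2\sqrt\kappa. \tag{3.2}$$

From now on we condition on such a whitening sample. By (2.1),

$$\sqrt{D_Y(u)}\le\sum_{j=1}^d\sqrt{D_{Z_j}(r_j\langle b_j,u\rangle)}. \tag{3.3}$$

In particular, $\sqrt{D_Y(u)}\le10^{-3}$ for $|u|\le2$.

Split $B=(B_1,B_0)$ after the $p$th column, and put $F_j(t)=\min(L_{S_j}(r_jt),1)$. Wherever $D_Y(u)\le1/2$ we have

$$L_Y(u)=u^\top Q_1u+u^\top Q_0u+\sum_{j\le p}F_j(\langle b_j,u\rangle). \tag{3.4}$$

Here $Q_1=B_1(r_jr_l\Gamma_{jl})_{j,l}B_1^\top$ and $Q_0=B_0\Omega B_0^\top$, with $\Omega=\operatorname{diag}(r_j^2/8)_{j>p}$. The truncation in $F_j$ is inactive at such $u$, because all terms are nonnegative and $L_Y(u)\le\log2$.

3.3. *Truncation and weighting.* Let $K$ be the probability density proportional to $\prod_{l\le d}(1-d^2y_l^2)_+^6$, and let $V\sim K$. Note that $|V|\le d^{-1/2}$. For $m\in\{1,2,3\}$ and $0<\sigma\le1$ put

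$$T_m(\sigma,u)=(-1)^m\int L_Y(u+\sigma y)\,\nabla^mK(y)\,dy .$$

A *call* takes $n_0$ fresh observations of $Y$, with empirical characteristic function $\widehat\phi$, and $n_0$ fresh copies $V_i$ of $V$. It returns

$$\widehat T_m(\sigma,u)=\frac{(-1)^m}{n_0}\sum_{i=1}^{n_0}\widehat L(u+\sigma V_i)\frac{\nabla^mK(V_i)}{K(V_i)},\qquad\widehat L=-\log\max(|\widehat\phi|^2,\tfrac12).$$

The call is *admissible* if $D_Y\le1/2$ on $u+\sigma\operatorname{supp}K$. We also allow calls that return $|\widehat\phi(u)|^2$ as an estimate of $|\phi_Y(u)|^2$. These are always admissible.

LEMMA 3.2. *The functions $g_{j,\sigma}(x)=\mathrm EF_j(\sigma x+\sigma\langle b_j,V\rangle)$ satisfy $|g_{j,\sigma}^{(m)}|\le\kappa^6$ for $m\le4$. An admissible call has mean squared error $\preceq1/n_0$, and for such a call*

$$T_m(\sigma,u)=\sigma^m\nabla^m\big(u^\top(Q_1+Q_0)u\big)+\sum_{j\le p}g_{j,\sigma}^{(m)}(\langle b_j,u\rangle/\sigma)\,b_j^{\otimes m}. \tag{3.5}$$

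For $m=3$ the Gaussian part disappears. We must show that no source disappears with it. Let $\mathcal W$ be the set of 1-Lipschitz functions on $\mathbb R$ that vanish outside $[-1,1]$ and are orthogonal to $1$, $t$ and $t^2$.

LEMMA 3.3. *Let $L_U^*(1)\le1/8$ and $r,\theta\in(0,1]$. Suppose that $L_U^*(2^{-N}r)\le\theta$ and*

$$\Big|\int L_U(2^{-i}rt)\,w(t)\,dt\Big|\le\theta/N\qquad\text{for all }w\in\mathcal W,\ 0\le i\le N.$$

*Then $\Delta_U(r/2)\le132\,\theta^{1/3}$.*

Let $e_1,\dots,e_d$ be the standard basis. The *design* is the set

$$\mathcal D=\{(\sigma,\sigma he_l):\ \sigma=2^{-i}/H,\ 0\le i\le N,\ h\in H^{-5}\mathbb Z\cap[-H,H],\ l\le d\}.$$

It has at most $H^8$ points, and calls at these points are admissible.

COROLLARY 3.4. *For every $j\le p$ there is $(\sigma,c)\in\mathcal D$ with $|g_{j,\sigma}'''(\langle b_j,c\rangle/\sigma)|\ge H^{-4}$.*

3.4. *Diagonalization.* Compute $\widehat T_3$ on the design. Draw independent $\zeta_{\sigma,c}\sim\mathcal N(0,1)$ and $y_1,y_2\sim\mathcal N(0,I_d)$, and form the symmetric matrices

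$$\widehat M_a=\sum_{(\sigma,c)\in\mathcal D}\zeta_{\sigma,c}\,\widehat T_3(\sigma,c)[\,\cdot\,,\cdot\,,y_a],\qquad a=1,2 .$$

Let the columns of $P_1$ be orthonormal eigenvectors of $\widehat M_2$ whose eigenvalues exceed $H^{-8}$ in modulus. Their number is our estimate of $p$. Let $P_0=(v_{p+1},\dots,v_d)$ contain the remaining eigenvectors. Let $v_1,\dots,v_p$ be the images under $P_1$ of the unit eigenvectors of

$$(P_1^\top\widehat M_2P_1)^{-1}P_1^\top\widehat M_1P_1 .$$

The procedure aborts if any of its steps is undefined.

The vectors $v_j$ determine linear coordinates on the frequency space. With $\beta_j=\langle b_j,v_j\rangle$ and $\Theta=B_0^\top P_0$, put

$$x_j(u)=\langle b_j,u\rangle/\beta_j\quad(j\le p),\qquad(x_j(u))_{j>p}=\Theta^{-1}B_0^\top u .$$

These coordinates are unknown, but they can be measured. For $j\le p$, let $(\sigma_j,c_j)\in\mathcal D$ maximize the modulus of $\widehat T_3(\sigma,c)[v_j,v_j,v_j]$, and let $\vartheta_j$ be the value at the maximizer. For $j>p$ put $\sigma_j=1$. Define

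$$\widehat x_j(u)=\vartheta_j^{-1}\big(\widehat T_2(\sigma_j,c_j+u)-\widehat T_2(\sigma_j,c_j)\big)[v_j,v_j],\qquad j\le p,$$

$$(\widehat x_j(u))_{j>p}=(P_0^\top\widehat T_2(1,0)P_0)^{-1}P_0^\top\widehat T_1(1,u).$$

The next lemma shows that $\widehat x_j$ measures $x_j$ in units of $\sigma_j$, however large $u$ is.

LEMMA 3.5. *Suppose that at most $H^9$ calls are made in total. With probability at least $0.998$, all admissible calls have error at most $\nu$, the number $p$ is found correctly, and the following hold after renumbering $v_1,\dots,v_p$.*

(i) *We have $(4\sqrt d)^{-1}\le|\beta_j|\le\sqrt\kappa$ and $\|\Theta^{-1}\|\le2\sqrt d$. Moreover, $|\langle b_l,v_i\rangle|\preceq\nu$ whenever $l\le p$ and $i\ne l$.*

(ii) *Every evaluation of $\widehat x_j$ at a point $u$ with $D_Y(u)\le1/3$ satisfies*

$$|\widehat x_j(u)-x_j(u)/\sigma_j|\preceq\begin{cases}\nu,&j>p,\\ \nu+\gamma^2,&j\le p\text{ and }|x_j(u)|\le\gamma\sigma_j.\end{cases}$$

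3.5. *Frequency doubling.* The vectors $v_j$ separate the variables $r_jZ_j$. The ratios $r_l/r_j$ may be of order $R$, so they need not separate the $Z_j$ themselves. We therefore lengthen them by repeated doubling, and correct them at each step.

Start at $s_0=2^{-N}/H$ with

$$u_i(s_0)=s_0\Big(v_i-\sum_{j>p}\widehat x_j(v_i)v_j\Big)\quad(i\le p),\qquad u_i(s_0)=s_0v_i\quad(i>p).$$

For $s=s_0,2s_0,4s_0,\dots$, and for all indices $i$ that have not stopped, put

$$u_i(2s)=2\Big(u_i(s)-\sum_{j\ne i:\ \sigma_j\le s}\widehat x_j(u_i(s))\,u_j(\sigma_j)\Big). \tag{3.6}$$

An index $i>p$ stops at $s=1$. An index $i\le p$ stops at the first $s\ge1$ at which a call returns $|\widehat\phi(u_i(s))|^2<3/4$, and at $s=2^N$ at the latest. Each $\sigma_j$ is a power of two in $[s_0,1]$, so $u_j(\sigma_j)$ is available when (3.6) needs it.

Let $u_i$ be the last vector computed for index $i$. The output is the matrix $\widehat W$ with rows $u_i^\top W$.

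3.6. *Upper bounds.* Our main result is the following.

THEOREM 3.6. *There are absolute constants $C_0$ and $C$ with the following property. Consider any model (2.4) with $Z_1,\dots,Z_p\in\mathcal A(k,\delta)$, and let $R$ satisfy (2.5). The procedure uses at most*

$$n=(d/\delta)^{Ck}(\log_2R)^C\varepsilon^{-2}$$

*observations and $n^C$ operations. With probability at least $0.99$ it finds $p$ and, after a permutation of the first $p$ rows of $\widehat W$,*

$$\widehat WA=\Lambda(I+E),\qquad\|E\|\le\varepsilon .$$

*Here $\Lambda$ is invertible and is the direct sum of a diagonal $p\times p$ matrix and a $(d-p)\times(d-p)$ matrix.*

For $j\le p$, the $j$th column of $\widehat W^{-1}$ is therefore proportional to $A(e_j+e')$ with $|e'|\le2\varepsilon$. If $p\ge d-1$, this holds for all $d$ columns. This includes the classical noiseless model with at most one Gaussian source.

COROLLARY 3.7. (a) *Fix finitely many non-Gaussian source laws with $\mathrm E\log^a(2+|S_j|)<\infty$ for some $a>0$, and fix a bound on the noise variances $\Gamma_{jj}$. Then $d^{O(1)}\varepsilon^{-2}$ observations and polynomial time suffice.*

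(b) *Let the sources be stable, with $L_{S_j}(t)=\eta_j|t|^{\alpha_j}$. Suppose that $a\le\alpha_j\le2-a$ and $a\le\eta_j\le1/8-\Gamma_{jj}$ for some $a>0$. Then $(d/a)^{C'}\varepsilon^{-2}$ observations and polynomial time suffice, with $C'$ absolute.*

REMARK 3.1. The factor $\log R$ is governed by the size of the data. If $R>2$ is the least number satisfying (2.5), then with probability at least $1-e^{-1}$ one of $2\kappa^{25k}$ copies of $Z$ has a coordinate of modulus at least $R/2$.

3.7. *Lower bounds.* Two known facts indicate that Theorem 3.6 has the right form. First, the factor $\varepsilon^{-2}$ cannot be improved in general. The model contains regular parametric submodels, such as rotations of two logistic sources.

Second, the exponent of $d$ must grow linearly in $k$ for algorithms that see the data only through approximate means of bounded functions (statistical queries). Our procedure is of this kind after the whitening step. Take $p=1$ and $k\ge2$, and let $Z_1$ be a multiple of the sum of a $k$-point Gauss–Hermite variable and an independent standard normal variable. Its first nonzero cumulant beyond the second has order $2k$. By (2.3), $Z_1\in\mathcal A(k,\delta)$ with $\delta$ depending only on $k$. For such a law, Diakonikolas, Kane and Stewart (2017) show that finding the non-Gaussian direction requires either $2^{d^{\Omega(1)}}$ queries or accuracy $d^{-\Omega(k)}$.

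## APPENDIX

**A.1. Proof of Proposition 2.1.** We drop the index $U$. If $\Delta(1)=0$, the characteristic function $\varphi=e^{-L}$ of $\widetilde U$ is Gaussian near the origin. Then $\widetilde U$ has Gaussian moments and is Gaussian. By the theorem of Cramér (1936), so is $U$. Hence $\delta_0:=\Delta(1)>0$.

Fix $r\le1$ and write $\Delta=\Delta(r)$, $L^*=L^*(r)$. We may assume that $\Delta<L^*/2$, since otherwise the claim is clear. The minimizing $c$ then satisfies $cr^2>L^*/2$, and $|\varphi(t)-e^{-ct^2}|\le\Delta$ on $[-r,r]$.

We extend this bound to $0\le t\le c^{-1/2}$. Put $M=\lceil2k/(r\sqrt c)\rceil$ and $s=t/M$. Then $2ks\le r$ and $1+2M\le7k/\sqrt{L^*}$. For $|z|=1$, Taylor's formula along the chord from $1$ to $z$ gives

$$\Big|z^M-\sum_{l<2k}\binom Ml(z-1)^l\Big|\le\binom M{2k}|z-1|^{2k}.$$

Take $z=e^{\mathrm isx}$. Then $(z-1)^l$ and $|z-1|^{2k}$ are trigonometric polynomials in $x$ with frequencies in $[-r,r]$. The moduli of their coefficients sum to at most $2^l$ and $2^{2k}$, respectively. Comparing expectations under the laws of $\widetilde U$ and of $\xi\sim\mathcal N(0,2c)$, we get

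$$|\varphi(t)-e^{-ct^2}|\le\Delta\sum_{l\le2k}\binom Ml2^l+2\binom M{2k}s^{2k}\mathrm E\xi^{2k}\le\Delta\Big(\frac{49k^2}{L^*}\Big)^k+\frac2{k!}.$$

Suppose that $\Delta<\delta(L^*)^k$. Then the right-hand side is at most $\delta_0/4\le1/32$. If $c\ge1$, the choice $t=c^{-1/2}$ gives $7/8\le e^{-1}+1/32$, which is false. So $c<1$, and the bound holds on $[0,1]$. Both functions exceed $1/2$ there, whence $|L(t)-ct^2|\le\delta_0/2$. This contradicts the definition of $\delta_0$. □

**A.2. Proof of Lemma 3.1.** For $j>p$ put $S_j=Z_j$ and $G_j=0$. For every $j$ we then have $\operatorname{Var}G_j\le1/8$ and $\delta\le L_{S_j}^*(1)\le L_{Z_j}^*(1)\le1/8$. By (2.2), both $q_{S_j}(1)$ and $q_{Z_j}(1)$ are at least $\delta/4$.

Let $n_1=\kappa^4$. Let $\mathbf z_j=\mathbf s_j+\mathbf g_j\in\mathbb R^{n_1}$ collect the values of $\widetilde Z_j=\widetilde S_j+\widetilde G_j$ in the whitening sample, and put $r_j=1/|\mathbf z_j|$. Chebyshev's inequality, applied to $\sum_i\min(1,\mathbf s_{ji}^2)$ and to $|\mathbf g_j|^2$, gives

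$$\mathrm P(|\mathbf s_j|^2<n_1\delta/8)\le\frac{16}{n_1\delta},\qquad\mathrm P(|\mathbf g_j|^2>n_1)\le\frac1{n_1}.$$

Let $\Pi_j$ be the orthogonal projection onto the span of $\mathbf g_j$ and the $\mathbf z_l$ with $l\ne j$. It has rank at most $d$ and is independent of $\mathbf s_j$. Put $\mathbf e=\mathbf s_j/|\mathbf s_j|$, with $0/0=0$. The coordinates of $\mathbf s_j$ are i.i.d. and symmetric, so $\mathrm E\,\mathbf e\mathbf e^\top=cI$ with $c\le1/n_1$. Therefore

$$\mathrm P(|\Pi_j\mathbf e|^2>3/4)\le\frac{4d}{3n_1}.$$

Outside these three events, the distance from $\mathbf z_j$ to the span of the other $\mathbf z_l$ is at least $|\mathbf s_j|/2>0$.

When this holds for all $j$, the Gram matrix $\Xi$ of the unit vectors $r_j\mathbf z_j$ is invertible, and $W$ exists. The matrix $B=WA\operatorname{diag}(r_j)^{-1}$ satisfies $B\Xi B^\top=I$, that is, $B^\top B=\Xi^{-1}$. So $\|B^{-1}\|^2=\|\Xi\|\le d$. Moreover, $|b_j|$ is the reciprocal of the distance from $r_j\mathbf z_j$ to the span of the other $\mathbf z_l$. Thus

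$$1\le|b_j|\le2|\mathbf z_j|/|\mathbf s_j|\le2(1+\sqrt{8/\delta})\le\sqrt\kappa .$$

Next choose $r^\pm$ with $q_{Z_j}(r^-)=\kappa^{-5}$ and $q_{Z_j}(r^+)=\kappa^{-3}$, and put $\Sigma^\pm=\sum_i\min(1,(r^\pm\mathbf z_{ji})^2)$. If $r_j\le r^-$, then $\Sigma^-\ge1$, whereas $\mathrm E\Sigma^-=1/\kappa$. If $r_j\ge r^+$, then $\Sigma^+\le1$, whereas $\Sigma^+$ has mean $\kappa$ and variance at most $\kappa$. These events have probabilities at most $1/\kappa$ and $2/\kappa$. Altogether, (3.1) fails with probability at most $4d/\kappa\le10^{-3}$.

Finally, $q_{Z_j}(2\sqrt\kappa r_j)\le4\kappa^{-2}<q_{Z_j}(1)$. This gives $2\sqrt\kappa r_j\le1$ and (3.2). The lower bounds on $r_j$ follow from $q_{Z_j}(r)\le r^2R^2+\kappa^{-25k}$ for $j\le p$, and from $q_{Z_j}(r)\le r^2/4$ for $j>p$. □

**A.3. Proof of Lemma 3.2.** Choose a coordinate $b_{jl}$ of $b_j$ with $|b_{jl}|\ge d^{-1/2}$. Then

$$g_{j,\sigma}(x)=\int F_j(\sigma\langle b_j,y\rangle)K(y-xe_l/b_{jl})\,dy .$$

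Since $0\le F_j\le1$, for $m\le4$ we get $|g_{j,\sigma}^{(m)}|\le d^{m/2}\|\partial_l^mK\|_1\le10^7d^6\le\kappa^6$.

For an admissible call we may replace $L_Y$ by the right-hand side $\overline L$ of (3.4), which is defined everywhere. Then $T_m(\sigma,u)$ is the $m$th derivative at $x=0$ of $\mathrm E\overline L(u+\sigma x+\sigma V)$. Since $\mathrm EV=0$, this is (3.5).

On the set $\{D_Y\le1/2\}$ we have $|\widehat L-L_Y|\le4|\widehat\phi-\phi_Y|$, so $\mathrm E|\widehat L-L_Y|^2\le16/n_0$. Put $\Psi=\nabla^mK(V)/K(V)$. For $f(t)=(1-t^2)^6$ and $m\le3$, the function $(f^{(m)})^2/f$ is bounded on $(-1,1)$. Hence $\mathrm E\|\Psi\|^2\le Cd^9$ in the Frobenius norm. Replacing $\widehat L$ by $L_Y$ in $\widehat T_m$ causes a mean squared error of at most $16\,\mathrm E\|\Psi\|^2/n_0$. The resulting average is unbiased and has variance at most $\mathrm E\|\Psi\|^2/n_0$. A call that returns $|\widehat\phi|^2$ has mean squared error at most $4/n_0$. □

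**A.4. Proof of Lemma 3.3.** We drop the index $U$. With $\chi(t)=(1-|t|)_+$, put

$$I_i=\int L(2^{-i}rt)\chi(t)\,dt,\qquad J_i=4I_{i+1}-I_i .$$

Then

$$J_i-J_{i+1}=\int L(2^{-i}rt)\,[-\chi(t)+10\chi(2t)-16\chi(4t)]\,dt,$$

and the function in brackets belongs to $85\,\mathcal W$. For $i\ge N$ we have $|J_i|\le4\theta$. Summing the differences gives $|J_i|\le89\theta$ for all $i\ge0$. Since $I_{i+1}=(I_i+J_i)/4$, it follows that

$$I_i\le4^{-i}/8+30\theta .$$

By (2.2), $I_i\ge q(2^{-i-1}r)/14\ge q(2^{-i}r)/56$. Hence $q(sr)\le28s^2+1680\,\theta$ for $0<s\le1$.

This yields a modulus of continuity. Let $|t|,|t'|\le1$ and $|t-t'|\le s$. Using (2.1) and $D\le1/8$, we obtain

$$|L(rt)-L(rt')|\le\tfrac87|D(rt)-D(rt')|\le\sqrt{D(r(t-t'))}\le8s+58\sqrt\theta. \tag{A.1}$$

Now fix $|t|\le1/2$. Writing $\boldsymbol\delta_x$ for the point mass at $x$, consider

$$\mu=\tfrac12(\boldsymbol\delta_t+\boldsymbol\delta_{-t})-2t^2(\boldsymbol\delta_{1/2}+\boldsymbol\delta_{-1/2})-(1-4t^2)\boldsymbol\delta_0 .$$

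This measure annihilates quadratic polynomials and has total variation at most $2$. For $s=\theta^{1/3}/2$, its convolution with $s^{-1}\chi(\cdot/s)$ belongs to $2s^{-2}\mathcal W$. The hypothesis for $i=0$ and (A.1) give

$$|L(rt)-4t^2L(r/2)|=\Big|\int L(rx)\,\mu(dx)\Big|\le\frac{2\theta}{s^2}+2(8s+58\sqrt\theta)\le132\,\theta^{1/3}.\qquad\square$$

**A.5. Proof of Corollary 3.4.** Take $U=Z_j$, $r=r_j/d$ and $\theta=\kappa^{-24k}$. By (2.2) and (2.5),

$$L_U^*(2^{-N}r)\le4(4^{-N}R^2+\kappa^{-25k})\le\theta .$$

By (2.2) and (3.1), $L_U^*(r/2)\ge\kappa^{-5}/(28d^2)\ge\kappa^{-7}$. Since $\delta\ge2000/\kappa$, we get $\Delta_U(r/2)\ge2000\,\theta^{1/3}$. So the last hypothesis of Lemma 3.3 fails for some $i\le N$ and $w\in\mathcal W$.

Put $\rho=2^{-i}/d$. The weight $w$ annihilates the Gaussian part of $L_U$, and therefore

$$\Big|\int F_j(\rho t)w(t)\,dt\Big|>\theta/N\ge\kappa/H .$$

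Let $\sigma=2^{-i}/H$ and $g=g_{j,\sigma}$. Then $g(Ht/d)=\mathrm EF_j(\rho(t+\tau))$, where $\tau=d\langle b_j,V\rangle/H$ satisfies $|\tau|\le\sqrt{d\kappa}/H\le\kappa/(4H)$. Since $\|w(\cdot-\tau)-w\|_1\le2|\tau|$, we get

$$\Big|\int g(Ht/d)w(t)\,dt\Big|\ge\frac{\kappa}{2H}.$$

Subtract from $g$ its second-order Taylor polynomial at zero, and use $\|w\|_1\le1$. This gives a point $x$ with $|x|\le H/d$ and $|g'''(x)|\ge2H^{-4}$.

Choose $l$ with $|b_{jl}|\ge d^{-1/2}$, and a grid point $h\in[-H,H]$ within $H^{-5}$ of $x/b_{jl}$. By Lemma 3.2,

$$|g'''(hb_{jl})|\ge2H^{-4}-\kappa^7H^{-5}\ge H^{-4}.$$

So the design point $(\sigma,\sigma he_l)$ has the required property. □

**A.6. Proof of Lemma 3.5.** Each call uses fresh data, so Lemma 3.2 applies conditionally on the past. For large $C_0$, Chebyshev's inequality shows that all admissible calls have error at most $\nu$ with probability at least $0.999$.

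By (3.5), the exact versions of $\widehat M_a$ are

$$M_a=B_1\operatorname{diag}(\xi_j\langle b_j,y_a\rangle)B_1^\top,\qquad\xi_j=\sum_{(\sigma,c)\in\mathcal D}\zeta_{\sigma,c}\,g_{j,\sigma}'''(\langle b_j,c\rangle/\sigma).$$

By Corollary 3.4, $\xi_j$ is normal with standard deviation at least $H^{-4}$. Put $\mu_j=\langle b_j,y_1\rangle/\langle b_j,y_2\rangle$. Given $y_2$ with $|y_2|\le\sqrt H$, the difference $\mu_j-\mu_l$ for $j\ne l$ is normal with standard deviation at least $1/(\sqrt dH)$, by (3.1). A union bound now shows that, with probability at least $0.999$,

$$|\xi_j|\ge H^{-5},\quad|\langle b_j,y_2\rangle|\ge H^{-1},\quad|\mu_j-\mu_l|\ge H^{-3},\quad|y_a|\le\sqrt H,\quad\sum|\zeta_{\sigma,c}|\le H^9 .$$

We work on the intersection of the two events. There $\|M_a\|\preceq1$ and $\widehat M_a=M_a+\mathcal O(\nu)$.

*Part* (i). The matrix $M_2$ has rank $p$, and its nonzero eigenvalues have modulus at least $H^{-6}/d\ge H^{-7}$. By Weyl's inequality, $p$ is found correctly and $\|M_2P_0\|\preceq\nu$. Hence $\|B_1^\top P_0\|\preceq\nu$. Since $\|B^{-1}\|\le\sqrt d$, both $\Theta=B_0^\top P_0$ and $\overline B=P_1^\top B_1$ have inverses of norm at most $2\sqrt d$. Consequently,

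$$\overline B^\top(P_1^\top\widehat M_2P_1)^{-1}P_1^\top\widehat M_1P_1\,\overline B^{-\top}=\operatorname{diag}(\mu_j)+E',\qquad\|E'\|\preceq\nu .$$

The discs of radius $d\|E'\|$ around the $\mu_j$ are disjoint. By Gershgorin's theorem, each contains exactly one eigenvalue $\widehat\mu_j$. This eigenvalue is real, because the matrix is real.

The eigenvector for $\widehat\mu_i$ is $z=B_1^\top v_i$, and $(2\sqrt d)^{-1}\le|z|\le\kappa$. From $(\widehat\mu_i-\mu_l)z_l=(E'z)_l$ we get $|z_l|\preceq\nu$ for $l\ne i$. Hence $|\beta_i|=|z_i|\ge(4\sqrt d)^{-1}$. Also $|\beta_i|\le|b_i|\le\sqrt\kappa$.

*Part* (ii). If $D_Y(u)\le1/3$, then $D_Y(u+u')\le1/2$ for $|u'|\le2$, by (2.1). So all the calls involved are admissible.

Let $j\le p$. By (i) and (3.5), at every design point

$$\widehat T_3(\sigma,c)[v_j,v_j,v_j]=\beta_j^3g_{j,\sigma}'''(\langle b_j,c\rangle/\sigma)+\mathcal O(\nu).$$

Corollary 3.4 therefore gives $|\vartheta_j|\ge H^{-5}$. Write $g=g_{j,\sigma_j}$, $t_0=\langle b_j,c_j\rangle/\sigma_j$ and $t=x_j(u)/\sigma_j$, where $|t|\le\gamma$. In the difference of the two values of $T_2$, the Gaussian part cancels. The other sources contribute $\mathcal O(\nu)$ by (i), because their coefficients in (3.5) are bounded uniformly in $u$. Thus

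$$\vartheta_j\widehat x_j(u)=\beta_j^2\big(g''(t_0+\beta_jt)-g''(t_0)\big)+\mathcal O(\nu)=\vartheta_jt+\mathcal O(\nu+\gamma^2).$$

Now let $j>p$. By (3.4), $u^\top Q_1u\le1$ and $u^\top Q_0u\le1$. The first bound gives $|P_0^\top Q_1u|\le\|Q_1^{1/2}P_0\|\preceq\nu$. The second gives $|B_0^\top u|\preceq1$, since $\|\Omega^{-1}\|\preceq1$ by Lemma 3.1. By (3.5),

$$P_0^\top\widehat T_2(1,0)P_0=2\Theta^\top\Omega\Theta+\mathcal O(\nu),\qquad P_0^\top\widehat T_1(1,u)=2\Theta^\top\Omega B_0^\top u+\mathcal O(\nu).$$

It follows that $(\widehat x_j(u))_{j>p}=\Theta^{-1}B_0^\top u+\mathcal O(\nu)$. □

**A.7. Proof of Theorem 3.6.** There are at most $2N+\log_2H\le H$ doublings, and hence at most $H^9$ calls. Each call uses $n_0$ observations and $O(d^3n_0^2)$ operations. Since $H\le(d/\delta)^{O(k)}\log_2R$, the cost is as stated.

We work on the events of Lemmas 3.1 and 3.5. Take $C_0$ so large that the errors in Lemma 3.5(ii) are at most $\gamma/10$ and $4dH\gamma\le1$. We will use the bounds

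$$|\langle b_l,u\rangle|\le\sqrt\kappa\,|x_l(u)|\quad(l\le p),\qquad|\langle b_l,u\rangle|\le\sqrt\kappa\,|(x_j(u))_{j>p}|\quad(l>p). \tag{A.2}$$

The second holds because $B_0^\top u=B_0^\top P_0\,(x_j(u))_{j>p}$.

*The invariant.* We show by induction on $t$ that every vector $u_i(s)$ computed at $s=2^ts_0$ satisfies

$$|x_l(u_i(s))/s-\mathbf 1_{\{l=i\}}|\le\gamma/2+2dt\gamma^2\qquad\text{if }l=i\text{ or }\sigma_l\ge s, \tag{A.3}$$

$$|x_l(u_i(s))|\le\gamma\sigma_l\qquad\text{if }l\ne i\text{ and }\sigma_l<s. \tag{A.4}$$

Since $t\le H$, these two bounds imply

$$|x_i(u_i(s))-s|\le\gamma s,\qquad|x_l(u_i(s))|\le\gamma\min(s,\sigma_l)\quad(l\ne i). \tag{A.5}$$

For $t=0$, (A.4) is void. The left-hand side of (A.3) is $\preceq\nu$, by Lemma 3.5 and the identity $x_l(v_j)=\mathbf 1_{\{l=j\}}$ for $l,j>p$.

Suppose that the claim holds up to $s$, and that $u=u_i(s)$ is to be updated. We first check that $D_Y(u)\le1/3$. For $s<1$ this follows from (A.2), (A.5), (3.2) and (3.3). For $s\ge1$ it holds because the index $i$ has not stopped.

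Let $\mathcal J=\{j\ne i:\sigma_j\le s\}$. By (A.5) and Lemma 3.5(ii),

$$|\widehat x_j(u)-x_j(u)/\sigma_j|\le\gamma/10,\qquad|\widehat x_j(u)|\le2\gamma,\qquad j\in\mathcal J .$$

If $l\notin\mathcal J$, then $|x_l(u_j(\sigma_j))|\le\gamma\sigma_j\le\gamma s$ for all $j\in\mathcal J$. So (3.6) gives

$$\Big|\frac{x_l(u_i(2s))}{2s}-\frac{x_l(u)}s\Big|\le2d\gamma^2,$$

which proves (A.3) at $2s$. If $l\in\mathcal J$, then $|x_l(u_j(\sigma_j))-\sigma_l\mathbf 1_{\{j=l\}}|\le\gamma\sigma_l$ for all $j\in\mathcal J$. So

$$|x_l(u_i(2s))|\le2\sigma_l(\gamma/10+2d\gamma^2)\le\gamma\sigma_l,$$

which proves (A.4) at $2s$.

*The output.* The entries of $\widehat WA$ are $r_l\langle b_l,u_i\rangle$. Let $\Lambda$ keep the entries with $i=l\le p$ or $i,l>p$, and set the others to zero. By (A.2), (A.5) and $2\sqrt\kappa r_l\le1$, each discarded entry has modulus at most $\sqrt d\gamma$.

Let $i\le p$. We claim that $|\Lambda_{ii}|\ge1$. If the index stopped at $s=2^N$, then

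$$|\Lambda_{ii}|=r_i|\beta_ix_i(u_i)|\ge\frac{\kappa^{-3}}R\cdot\frac1{4\sqrt d}\cdot\frac{2^N}2\ge1 .$$

Otherwise $D_Y(u_i)\ge1/4-\nu$. If we had $|\Lambda_{ii}|\le1$, then (3.2), (3.3) and $L_{Z_i}^*(1)\le1/8$ would give $\sqrt{D_Y(u_i)}\le8^{-1/2}+10^{-3}$. This is a contradiction, so the claim holds.

By (A.5) at $s=1$, the transpose of the remaining block of $\Lambda$ equals $\operatorname{diag}(r_l)_{l>p}\,\Theta\,(I+E'')$ with $\|E''\|\le d\gamma$. Hence $\|\Lambda^{-1}\|\preceq1$, and

$$\|\Lambda^{-1}\widehat WA-I\|\preceq\gamma=\varepsilon H^{-C_0}.$$

For large $C_0$ the left-hand side is at most $\varepsilon$. □

**A.8. Proof of Corollary 3.7.** (a) A fixed rescaling gives $L_{Z_j}^*(1)\le1/8$ for all $j\le p$. Since $\Delta_{Z_j}=\Delta_{S_j}$, Proposition 2.1 provides $k$ and $\delta$ that do not depend on $d$. By Markov's inequality, (2.5) holds with $\log R=O(\kappa^{25k/a})$.

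(b) For $r\le1$ we have $L_{Z_j}^*(r)\le r^{\alpha_j}/8$. By (2.3),

$$\Delta_{Z_j}(r)\ge\tfrac15(2^{2-\alpha_j}-1)\eta_jr^{\alpha_j}\ge a^2r^{\alpha_j}/8 .$$

So $Z_j\in\mathcal A(1,a^2/8)$. By (2.2), $\mathrm P(|\widetilde Z_j|>R)\le q_{Z_j}(1/R)\le R^{-a}$. Hence (2.5) holds with $R=\kappa^{25/a}$. □
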